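\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ot}{\mathcal{O}_2}

\begin{document}
\title[Infinite central sequence algebras]{Infinite central sequence algebras and embeddings into the ultrapower of the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a separable exact C$^*$-algebra $A$ has a liftable embedding into the ultrapower of the Razak-Jacelon algebra $\W$ if and only if the tensor product of $A$ with the Toeplitz algebra is quasidiagonal. For simple nuclear $\Z$-stable C$^*$-algebras with traces, these conditions hold exactly when Kirchberg's central sequence C$^*$-algebra $F(A)$ is infinite. We use this to settle a question of Nawata. The algebra $F(A)$ is infinite for every stably projectionless classifiable C$^*$-algebra, but it is stably finite for a certain simple exact $\Z$-stable stably projectionless C$^*$-algebra with the same $K$-groups and traces as $\W\otimes\K$.
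\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ \cite{J} is simple, separable, nuclear and $KK$-contractible, and it has a unique trace, which is bounded. It plays the part of the Cuntz algebra $\Ot$ among stably finite C$^*$-algebras. Every separable exact C$^*$-algebra embeds into $\Ot$ by Kirchberg's theorem \cite{KP}. On the other hand, a subalgebra of $\W$, or of its ultrapower $\W^\omega$, has to be stably projectionless.

Nawata \cite{Na1} classified trace scaling automorphisms of $\W\otimes\K$ by studying Kirchberg's central sequence C$^*$-algebra $F(\W)$. He found that the unit of $F(\W)$ is infinite, which answered a question in \cite{Kir2}. This cannot happen for a finite unital C$^*$-algebra. He then asked in \cite[Question 5.10]{Na1} whether $F(A)$ is infinite for every simple separable stably projectionless C$^*$-algebra $A$, possibly under the assumption of $\Z$-stability.

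In this paper, we determine which separable exact C$^*$-algebras embed liftably into $\W^\omega$, and we show that for nuclear $\Z$-stable C$^*$-algebras Nawata's question is this embedding problem. The link is the Toeplitz algebra $\T$. A proper isometry in $F(A)$ gives an embedding of $\T\otimes A$ into $A^\omega$. Our main observation is that an approximate representation of $\T\otimes A$ can be turned into an approximate embedding of $A$ into a Razak building block. Neither traces nor the universal coefficient theorem (UCT) enter this step.

Let us recall related work. Schafhauser \cite{Sch1} embedded every separable exact UCT C$^*$-algebra with a faithful amenable trace into a simple AF algebra. Gabe \cite{Ga2} characterized the subalgebras of the cone over $\Ot$, and Dadarlat and Pennig \cite{DP} studied approximate embeddings into cones. Maps into $\W$ from simple nuclear C$^*$-algebras occur in the classification of stably projectionless C$^*$-algebras \cite{EGLN}, \cite{GL} and in \cite{Na2}, under the UCT or $KK$-contractibility. Quasidiagonality of extensions was related to $K$-theory by Brown and Dadarlat \cite{BD}. The problem of Blackadar and Kirchberg \cite{BK} asks whether every separable nuclear stably finite C$^*$-algebra is quasidiagonal; see \cite{Sch2} for a recent survey.

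Section \ref{sec:pre} fixes notation and states the results that we quote. The embedding theorem is proved in Section \ref{sec:emb}. In Section \ref{sec:uct} we verify its hypothesis under the UCT. Section \ref{sec:inf} deals with infiniteness of $F(A)$, and Section \ref{sec:ex} contains the counterexample. Our main results are the following three theorems.

\begin{thmA}
Let $A$ be a separable exact C$^*$-algebra. Then $A$ has an embedding into $\W^\omega$ with a completely positive contractive lift if and only if $\T\otimes A$ is quasidiagonal.
\end{thmA}

\begin{thmB}
Let $A$ be a simple separable nuclear $\Z$-stable C$^*$-algebra with a non-zero densely defined lower semicontinuous trace. The following are equivalent:
\begin{itemize}
\item[(i)] the unit of $F(A)$ is infinite;
\item[(ii)] $A$ embeds into $\W^\omega$;
\item[(iii)] $\T\otimes A$ is quasidiagonal.
\end{itemize}
If $A$ satisfies the UCT, then these conditions hold if and only if $A$ is stably projectionless.
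\end{thmB}

\begin{thmC}
There is a simple separable exact $\Z$-stable stably projectionless C$^*$-algebra $A$ with $K_*(A)=0$, with a unique trace up to scalar multiple and with a trace scaling flow, such that $F(A)$ is stably finite and has no projections other than $0$ and $1$.
\end{thmC}

Thus Nawata's question has a positive answer for all classifiable C$^*$-algebras and a negative answer as it was posed, with or without $\Z$-stability. We do not remove the UCT from the last sentence of Theorem B. The theorem shows that doing so is the same as solving the Blackadar-Kirchberg problem for the algebras $\T\otimes A$. We also stress that Theorem A is about $\W^\omega$, and we do not claim an embedding into $\W$ itself.

\section{Preliminaries}\label{sec:pre}

We use \cite{BO} as a general reference for exactness, quasidiagonality and amenable traces.

\subsection{Notation}
Tensor products are minimal unless stated otherwise, and c.c.p.\ means completely positive and contractive. We write $A^\sim$ for $A$ with a new unit adjoined, $\K$ for the compact operators, $\Z$ for the Jiang-Su algebra and $\Q$ for the universal UHF algebra. The Toeplitz algebra $\T$ is generated by the unilateral shift $s$. We put $e:=1-ss^*$, and $\chi$ is the character of $\T$ with $\chi(s)=1$.

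Let $T(A)$ be the cone of densely defined lower semicontinuous traces on $A$. We extend $\tau\in T(A)$ to matrix algebras without normalization and put $d_\tau(a):=\lim_m\tau(a^{1/m})$. It is finite on the Pedersen ideal $\mathrm{Ped}(A)$, and it induces a homomorphism $\tau_*:K_0(A)\to\R$. If $A$ is simple, exact and stably projectionless, then $T(A)\neq\{0\}$ by \cite{Kir1}.

Fix a free ultrafilter $\omega$ on $\mathbb{N}$. We write $\prod_\omega B_n$ for the norm ultraproduct and $B^\omega$ for the ultrapower. A homomorphism $A\to\prod_\omega B_n$ is \textit{liftable} if it is induced by a sequence of c.c.p.\ maps $A\to B_n$. This is automatic for separable nuclear $A$ by the Choi-Effros theorem.

For separable $A$, we write $A\preceq B$ if there is a liftable embedding of $A$ into $B^\omega$. Equivalently, for any finite subset $F\subset A$ and $\varepsilon>0$ there is a c.c.p.\ map $\varphi:A\to B$ such that
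$$
\|\varphi(ab)-\varphi(a)\varphi(b)\|<\varepsilon,\qquad \|\varphi(a)\|>\|a\|-\varepsilon\qquad(a,b\in F).
$$
The relation $\preceq$ is transitive, and $A\preceq\K$ if and only if $A$ is quasidiagonal \cite{Vo}. If $A\preceq B$, then $M_m(A)\preceq M_m(B)$ and $\T\otimes A\preceq\T\otimes B$. For the last assertion, note that the maps $\mathrm{id}_\T\otimes\varphi_n$ induce a homomorphism which is injective on the essential ideal $\K\otimes A$.

\subsection{Kirchberg's central sequence C$^*$-algebras}
For a separable C$^*$-algebra $A$, put
$$
F(A):=(A^\omega\cap A')/\{x\in A^\omega\;|\;xA=Ax=0\}.
$$
This is a unital C$^*$-algebra which depends only on the stable isomorphism class of $A$, and $[x]\otimes a\mapsto xa$ defines a homomorphism $F(A)\otimes_{\max}A\to A^\omega$ \cite{Kir2}. We call $F(A)$ \textit{infinite} if it contains a non-unitary isometry.

\begin{lem}\label{lem:iso}
Let $A$ be simple and separable. Then $F(A)$ is infinite if and only if there is a homomorphism $\Psi:\T\otimes A\to A^\omega$ such that $\Psi(1\otimes a)=a$ for all $a\in A$ and $\Psi(e\otimes A)\neq0$. Such a homomorphism is injective.
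\end{lem}
\begin{proof}
A non-unitary isometry gives a unital homomorphism $\T\to F(A)$ which does not vanish on $e$. Since $\T$ is nuclear, the map $F(A)\otimes_{\max}A\to A^\omega$ yields $\Psi$.

Conversely, let $\Psi$ be given and let $\{h_k\}$ be an approximate unit for $A$. A diagonal argument applied to the elements $\Psi(s\otimes h_k)$ gives a contraction $y\in A^\omega$ with $ya=ay=\Psi(s\otimes a)$ for all $a\in A$. Then $y^*ya=a$ and $(1-yy^*)a=\Psi(e\otimes a)$, so $[y]$ is a non-unitary isometry. Finally, $\Psi$ is injective because it does not vanish on the simple essential ideal $\K\otimes A$.
\end{proof}

\subsection{Razak-Jacelon algebra}
For $N\in\mathbb{N}$, let
$$
R_N:=\{f\in C([0,1],M_{N+1})\;|\;f(0)=\mathrm{diag}(c,\dots,c,0),\ f(1)=c1\text{ for some }c\in\C\}.
$$
By its construction in \cite{J}, $\W$ is an inductive limit, with injective connecting maps, of algebras $R_{N_i}\otimes M_{n_i}$ with $N_i\to\infty$. Hence $\W$ is quasidiagonal, and the set
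$$
\mathcal{N}:=\{N\in\mathbb{N}\;|\;R_N\text{ embeds into }\W\}
$$
is infinite. Also $\W\otimes M_m\cong\W\otimes\Q\cong\W$; see \cite[Section 2]{Na1}. Compressing to matrix corners, we see that $A\preceq\W$ implies $A\otimes\K\preceq\W$. Since projections lift from ultrapowers, $A\preceq\W$ also implies that $A$ is stably projectionless.

\begin{thm}\label{thm:Nawata}
(Nawata \cite[Corollary 5.9]{Na1}) The C$^*$-algebra $F(\W)$ is infinite. In particular, $\T\otimes\W\preceq\W$ by Lemma \ref{lem:iso}.
\end{thm}

The next statement is a well-known consequence of Robert's classification theorem.

\begin{pro}\label{pro:Robert}
If $C$ is a simple separable exact $\Z$-stable C$^*$-algebra with $T(C)\neq\{0\}$, then $\W$ embeds into $C$.
\end{pro}
\begin{proof}
The algebra $C$ has stable rank one by \cite{Ror} and \cite{FLL}. By \cite{ERS} and \cite[Section 6]{Rob}, its augmented Cuntz semigroup $\mathrm{Cu}^\sim(C)$ is the disjoint union of $K_0(C)$ and the lower semicontinuous linear functions $T(C)\setminus\{0\}\to(-\infty,\infty]$. In particular, $\mathrm{Cu}^\sim(\W)=\{0\}\sqcup(-\infty,\infty]$. Take a non-zero positive contraction $b\in\mathrm{Ped}(C)$. Send $0\in K_0(\W)$ to $0\in K_0(C)$, and send $t\in(-\infty,\infty]$ to the function $\tau\mapsto t\tau(b)$. This is a morphism, and it maps the class of a strictly positive element of $\W$ below that of $C$. By \cite[Theorem 1.0.1]{Rob} it is induced by a homomorphism $\W\to C$, which is non-zero and hence injective.
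\end{proof}

\subsection{Results of Dadarlat, Gabe and Schafhauser}

\begin{thm}\label{thm:Gabe}
Let $A$ be a separable exact C$^*$-algebra.

(i) (Dadarlat \cite[Proposition 3.3]{Da}) If the $B_n$ are nuclear, then every liftable homomorphism $A\to\prod_\omega B_n$ is nuclear.

(ii) (Gabe \cite[Theorem 3.3]{Ga1}) Let $\psi,\theta:A\to B$ be nuclear homomorphisms such that $\theta(a)$ lies in the closed ideal generated by $\psi(a)$ for every $a\in A_+$. Then $\theta$ is a point-norm limit of maps $a\mapsto\sum_{i=1}^mc_i^*\psi(a)c_i$ with $c_i\in B$.
\end{thm}

\begin{thm}\label{thm:Sch}
(Schafhauser \cite[Theorem D and Proposition 4.3]{Sch1}) Let $A$ be a unital separable exact C$^*$-algebra satisfying the UCT, and let $\tau$ be a faithful amenable tracial state on $A$.

(i) If $\tau_*(K_0(A))\subset\mathbb{Q}$, then there is a unital trace preserving embedding $A\to\Q$.

(ii) Two unital nuclear trace preserving homomorphisms $A\to\Q^\omega$ which agree on $K_0(A)$ are unitarily equivalent.
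\end{thm}

\section{Embedding theorem}\label{sec:emb}

The goal of this section is Theorem A. We say that two liftable homomorphisms $A\to\prod_\omega B_n$ are \textit{homotopic} if they are the evaluations at $0$ and $1$ of a liftable homomorphism $A\to\prod_\omega C([0,1],B_n)$.

If $(\varphi_n)_n$ and $(\varphi_n')_n$ lift the same homomorphism, then the maps $(1-t)\varphi_n+t\varphi_n'$ lift the constant homotopy. By attaching such segments, we can concatenate homotopies, and we can prescribe the lifts at both ends of a homotopy. If $B_n=M_{k_n}(D)$, then conjugation by scalar unitary matrices does not change the homotopy class.

\begin{lem}\label{lem:razak}
Let $A$ be separable, let $(\varphi_n)_n$ be a c.c.p.\ lift of an embedding $A\to D^\omega$, and let $N_n\in\mathcal{N}$. Assume that the homomorphisms
$$
\big((\varphi_n\otimes1_{N_n})\oplus0\big)_n\quad\text{and}\quad\big((\varphi_n\otimes1_{N_n+1})\oplus0\big)_n
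$$
from $A$ to $\prod_\omega M_{3(N_n+1)}(D)$ are homotopic. Then $A\preceq\W\otimes D$.
\end{lem}
\begin{proof}
Choose a lift $(H_n)_n$ of the homotopy whose ends are exactly the displayed maps, and put $c_n(a):=\mathrm{diag}(\varphi_n(a),0,0)\in M_3(D)$. After a permutation of the basis, $H_n(a)$ is a function from $[0,1]$ to $M_{N_n+1}\otimes M_3(D)$ such that
$$
H_n(a)(0)=\mathrm{diag}(1,\dots,1,0)\otimes c_n(a),\qquad H_n(a)(1)=1\otimes c_n(a).
$$
So $H_n$ takes values in $R_{N_n}\otimes M_3(D)$, which embeds into $\W\otimes M_3\otimes D\cong\W\otimes D$. The maps $H_n$ are multiplicative in the limit, and $\|H_n(a)\|\geq\|\varphi_n(a)\|$.
\end{proof}

The next lemma extends a representation of $\T\otimes A$ from a direct summand. It will be used again in Section \ref{sec:inf}.

\begin{lem}\label{lem:summand}
Let $\psi:A\to B$ and $\Phi:\T\otimes A\to B$ be homomorphisms, and let $v\in B$ be a contraction such that $v^*\psi(a)v=\Phi(1\otimes a)$ for all $a\in A$. Then $v^*v$ acts as a unit on the range of $\Phi$, and
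$$
\Psi(x):=v\Phi(x)v^*+(1-vv^*)^{\frac12}(\chi\otimes\psi)(x)(1-vv^*)^{\frac12}
$$
defines a homomorphism $\Psi:\T\otimes A\to B$ with
$$
\Psi(1\otimes a)=\psi(a),\qquad\Psi(e\otimes a)=v\Phi(e\otimes a)v^*.
$$
\end{lem}
\begin{proof}
Put $\theta:=\Phi(1\otimes\cdot)$. Expanding the product gives
$$
(\psi(a)v-v\theta(a))^*(\psi(a)v-v\theta(a))=-\theta(a)^*(1-v^*v)\theta(a).
$$
The left side is positive and the right side is negative, so both vanish. Hence $\psi(a)v=v\theta(a)$ and $v^*v\theta(a)=\theta(a)$. It follows that $v^*v$ acts as a unit on the range of $\Phi$, that $vv^*$ commutes with $\psi(A)$, and that $(1-vv^*)\psi(a)v=0$. Therefore $v\Phi(\cdot)v^*$ and $(1-vv^*)(\chi\otimes\psi)(\cdot)$ are homomorphisms with orthogonal ranges, and $\Psi$ is their sum. The two formulas follow from $v\theta(a)v^*=vv^*\psi(a)$ and $\chi(e)=0$.
\end{proof}

Stable uniqueness theorems such as those in \cite{DE} and \cite[Section 3]{Na1} need full maps, because they must bound the number of summands that are added. We can let this number grow with $n$ as fast as we like. This is why injectivity suffices in the next lemma.

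\begin{lem}\label{lem:dom}
Let $A$ be separable and exact, and let $D$ be simple and nuclear. Let $\varphi,\theta:A\to D^\omega$ be homomorphisms with c.c.p.\ lifts $(\varphi_n)_n$ and $(\theta_n)_n$, and assume that $\varphi$ is injective. Then there are $N_n\in\mathcal{N}$ and contractions $v_n\in M_{N_n,1}(D)$ such that
$$
\lim_{n\to\omega}\|v_n^*(\varphi_n(a)\otimes1_{N_n})v_n-\theta_n(a)\|=0\qquad(a\in A).
$$
\end{lem}
\begin{proof}
We begin with a remark. If $b,c\in D$ are positive contractions, $\|c\|>1/4$ and $0<\delta\leq1$, then there is a finite column $x$ over $D$ such that $\|x\|\leq3$ and $\|x^*(c\otimes1)x-b\|<\delta$. Indeed, by simplicity we can approximate $b$ within $\delta$ by a finite sum $\sum_iy_i^*(c-1/4)_+y_i$. Put $x_i:=g(c)y_i$, where $g(t)^2=(t-1/4)_+/t$. Since $g(t)^2\leq4(t-1/4)_+$, we have $\|x\|^2\leq8$.

Let $h$ be a strictly positive contraction in $A$, and let $\{a_j\}$ be a dense sequence in the set of positive elements of norm one. For each $n$, and each $j\leq n$ with $\|\varphi_n(a_j)\|>3/4$, apply the remark to
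$$
b=\theta_n(h),\qquad c=(\varphi_n(a_j)-1/2)_+,\qquad\delta=1/n.
$$
Let $L_n\geq1$ bound the lengths of these finitely many columns. Put $B:=\prod_\omega M_{L_n}(D)$ and $\psi:=(\varphi_n\otimes1_{L_n})_n$, and regard $D^\omega$ as the upper left corner of $B$.

Since $\varphi$ is isometric, $\theta(h)$ lies in the ideal of $B$ generated by $\psi((a_j-1/2)_+)$ for every $j$. If $a$ is positive of norm one and $\|a-a_j\|<1/2$, then $(a_j-1/2)_+$ lies in the ideal generated by $a$. So $\theta(A)$ is contained in the ideal generated by $\psi(a)$ for every non-zero $a\in A_+$. By Theorem \ref{thm:Gabe}, $\theta$ is a point-norm limit of maps $c^*(\psi(\cdot)\otimes1_m)c$ with $c\in M_{m,1}(B)$.

We may take $c$ to be a contraction. To see this, let $F\subset A$ be finite and choose a positive contraction $k\in A$ such that $kak$ is close to $a$ for $a\in F$. Approximate $\theta$ on $kFk\cup\{k^2\}$ and replace $c$ by $(\psi(k)\otimes1_m)c$. The norm of this column is at most slightly larger than $1$, so we can rescale it.

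Now lift $c$, keep its first column, and add zero entries so that the length belongs to $\mathcal{N}$. We see that for any finite $F\subset A$ and $\varepsilon>0$, the following holds for all $n$ in some member of $\omega$: there are $N\in\mathcal{N}$ and a contraction $v\in M_{N,1}(D)$ with
$$
\|v^*(\varphi_n(a)\otimes1_N)v-\theta_n(a)\|<\varepsilon\qquad(a\in F).
$$
A diagonal argument finishes the proof.
\end{proof}

\begin{pro}\label{pro:key}
Let $A$ be separable and exact, and let $D$ be simple and nuclear. If $\T\otimes A\preceq D$, then $A\preceq\W\otimes D$.
\end{pro}
\begin{proof}
Let $\Phi:\T\otimes A\to D^\omega$ be a liftable embedding. Put $\varphi:=\Phi(e\otimes\cdot)$ and $\theta:=\Phi(1\otimes\cdot)$, and take $N_n$ and $v_n$ from Lemma \ref{lem:dom}. Let $B:=\prod_\omega M_{N_n}(D)$ and $\psi:=(\varphi_n\otimes1_{N_n})_n$. Regard $D^\omega$ as the upper left corner of $B$, and $v_n$ as a square matrix supported in its first column. Then $v:=(v_n)_n$ satisfies $v^*\psi(\cdot)v=\theta$.

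Lemma \ref{lem:summand} gives a homomorphism $\Psi:\T\otimes A\to B$ such that
$$
\Psi(1\otimes a)=\psi(a),\qquad\Psi(e\otimes a)=v\varphi(a)v^*.
$$
It is liftable, since it is the compression of $\Phi\oplus(\chi\otimes\psi)$ by the row $(v,(1-vv^*)^{1/2})$.

The matrix
$$
w:=\begin{pmatrix}e&s\\s^*&0\end{pmatrix}\in M_2(\T)
$$
is a self-adjoint unitary, and $w\,\mathrm{diag}(e,1)\,w=\mathrm{diag}(1,0)$. So there is a norm continuous path of projections $P_t\in M_2(\T)$ from $\mathrm{diag}(1,0)$ to $\mathrm{diag}(e,1)$. The maps $a\mapsto(\mathrm{id}_{M_2}\otimes\Psi)(P_t\otimes a)$ form a homotopy from $\psi\oplus0$ to $v\varphi(\cdot)v^*\oplus\psi$. Here compactness of the path ensures that the lifts are asymptotically multiplicative uniformly in $t$.

Next let $r_t$ be the column with entries $(\cos t)v$ and $(\sin t)1$, where $0\leq t\leq\pi/2$. It is a contraction, and $r_t^*r_t$ acts as a unit on $\varphi(A)$. Hence the maps $r_t\varphi(\cdot)r_t^*$ form a homotopy from $v\varphi(\cdot)v^*\oplus0$ to $0\oplus\varphi$.

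Combining these two homotopies with permutations, we find that $\psi\oplus0\oplus0$ and $\psi\oplus\varphi\oplus0$ are homotopic in $M_3(B)$. Now apply Lemma \ref{lem:razak}.
\end{proof}

The following theorem contains Theorem A.

\begin{thm}\label{thm:emb}
For a separable exact C$^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[(i)] $A\preceq\W$;
\item[(ii)] $\T\otimes A\preceq\W$;
\item[(iii)] $\T\otimes A$ is quasidiagonal.
\end{itemize}
\end{thm}
\begin{proof}
If (i) holds, then $\T\otimes A\preceq\T\otimes\W\preceq\W$ by Theorem \ref{thm:Nawata}. Condition (ii) implies (iii) because $\W$ is quasidiagonal. If (iii) holds, then Proposition \ref{pro:key} with $D=\K$ gives $A\preceq\W\otimes\K\preceq\W$.
\end{proof}

So the natural analogue of Kirchberg's embedding theorem for $\W^\omega$ is equivalent to the stably projectionless case of the Blackadar-Kirchberg problem.

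\begin{cor}
Every separable nuclear stably projectionless C$^*$-algebra embeds into $\W^\omega$ if and only if every such C$^*$-algebra is quasidiagonal.
\end{cor}
\begin{proof}
One direction follows from quasidiagonality of $\W$. For the other, let $A$ be separable, nuclear and stably projectionless. Then so is $\T\otimes A$, being an extension of $C(\mathbb{T})\otimes A$ by $\K\otimes A$. Apply Theorem \ref{thm:emb}.
\end{proof}

\section{Traces vanishing on $K_0$}\label{sec:uct}

We now show that under the UCT the conditions of Theorem \ref{thm:emb} can be checked with a single trace.

\begin{pro}\label{pro:uct}
Let $A$ be a separable exact C$^*$-algebra satisfying the UCT. If $A$ has a faithful amenable tracial state $\tau$ with $\tau_*=0$, then $A\preceq\W$.
\end{pro}
\begin{proof}
Let $\chi_A$ be the character of $A^\sim$ with kernel $A$, and extend $\tau$ to a tracial state on $A^\sim$. Then $\tau':=(\tau+\chi_A)/2$ is faithful and amenable, and it agrees with $\chi_A$ on $K_0(A^\sim)$. By Theorem \ref{thm:Sch}(i), there is a unital trace preserving embedding $\varphi:(A^\sim,\tau')\to\Q$.

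Choose $N_n\in\mathcal{N}$ with $N_n\to\infty$. Consider the unital homomorphisms
$$
\theta_n:=\varphi\otimes1_{N_n+1},\qquad\theta_n':=(\varphi\otimes1_{N_n})\oplus\chi_A(\cdot)1
$$
from $A^\sim$ to $M_{N_n+1}(\Q)\cong\Q$. The induced homomorphisms into $\Q^\omega$ are nuclear by Theorem \ref{thm:Gabe}(i), and both have trace $\tau'$. For each projection $p$ in a matrix algebra over $A^\sim$ and each $n$, the projections $\theta_n(p)$ and $\theta_n'(p)$ have the same trace, so they are equivalent. Hence the two induced homomorphisms agree on $K_0$.

By Theorem \ref{thm:Sch}(ii), there are unitaries $u_n\in M_{N_n+1}(\Q)$ such that $u_n\theta_n(a)u_n^*-\theta_n'(a)\to0$ along $\omega$ for all $a$. The unitary group of $\Q$ is path connected. So the restrictions of $(\theta_n)_n$ and $(\theta_n')_n$ to $A$ are homotopic, and Lemma \ref{lem:razak} gives $A\preceq\W\otimes\Q\cong\W$.
\end{proof}

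Here is an application to non-simple C$^*$-algebras. The corresponding statement with cones in place of $\W$ fails for the Hantzsche-Wendt group \cite{DP}.

\begin{cor}
Let $G$ be a countable amenable group, and let $I(G)\subset C^*(G)$ be the kernel of the trivial representation. Then $I(G)$ embeds into $\W^\omega$ if and only if $G$ is torsion-free.
\end{cor}
\begin{proof}
If $g$ has order $m>1$, then $1-m^{-1}\sum_{j=1}^mg^j$ is a non-zero projection in $I(G)$. Now let $G\neq\{1\}$ be torsion-free. The nuclear C$^*$-algebra $I(G)$ satisfies the UCT by \cite{Tu}. The Baum-Connes conjecture holds for $G$ by \cite{HK}, so Atiyah's $L^2$-index theorem shows that the canonical trace and the trivial representation agree on $K_0(C^*(G))$. Hence the canonical trace, which is faithful, vanishes on $K_0(I(G))$. Apply Proposition \ref{pro:uct}.
\end{proof}

The next lemma is essentially known; compare the appendix of \cite{EGLN}. We include a proof.

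\begin{lem}\label{lem:trace}
Let $A$ be a simple separable exact stably projectionless C$^*$-algebra. Then there is a non-zero $\tau\in T(A)$ with $\tau_*=0$.
\end{lem}
\begin{proof}
We may replace $A$ by $A\otimes\Q$, which is again stably projectionless. Then $A$ has strict comparison with respect to traces \cite{Ror}, \cite{ERS}. Fix a non-zero $b_0\in\mathrm{Ped}(A)_+$. The set $\Delta:=\{\tau\in T(A)\;|\;\tau(b_0)=1\}$ is a non-empty compact convex base of $T(A)$ for pointwise convergence on $\mathrm{Ped}(A)$.

Suppose that no $\tau\in\Delta$ vanishes on $K_0(A)$. By the Hahn-Banach theorem, the real span of the continuous affine functions $\tau\mapsto\tau_*(x)$, $x\in K_0(A)$, contains a strictly positive function. Approximating the coefficients by rational numbers and clearing denominators, we obtain $x\in K_0(A)$ with $\min_{\tau\in\Delta}\tau_*(x)>0$.

Let $a_0$ be strictly positive in $A$. We can write $x=[p]-[q]$, where $p,q\in M_n(A^\sim)$ are projections, $q$ is a scalar matrix, and the entries of $p-q$ lie in the hereditary subalgebra generated by $(a_0-\varepsilon)_+$ for some $\varepsilon>0$. Choose a positive contraction $h$ which acts as a unit on this subalgebra and is a function of $a_0$ vanishing near $0$. Then $\sup_{\tau\in\Delta}d_\tau(h)<\infty$, and $h$ commutes with $p$ and $q$. Moreover $f(h)(p-q)=f(1)(p-q)$ for $f\in C([0,1])$. Hence, for $0<t<1$,
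$$
p(t-h)_+=q(t-h)_+,\qquad d_\tau(p(h-t)_+)=d_\tau(q(h-t)_+)+\tau_*(x).
$$

For $k\in\mathbb{N}$, put $t_j:=j/(k+2)$ and
$$
a:=\bigoplus_{j=1}^kq(h-t_j)_+,\qquad b:=\bigoplus_{j=1}^kp(h-t_{j+1})_+.
$$
A telescoping sum gives $d_\tau(b)-d_\tau(a)\geq k\tau_*(x)-nd_\tau(h)$. For large $k$ this is positive for all $\tau\in\Delta$, so $a$ is Cuntz subequivalent to $b$. Each $(h-t_j)_++(t_{j+1}-h)_+$ is invertible. Therefore, in the Cuntz semigroup of $A^\sim$,
$$
k[q]\leq[a]+\sum_{j=1}^k[q(t_{j+1}-h)_+]\leq[b]+\sum_{j=1}^k[p(t_{j+1}-h)_+]\leq k[p].
$$
So $q\otimes1_k$ is equivalent to a subprojection of $p\otimes1_k$. The complementary projection has zero scalar part, so it lies in $M_{nk}(A)$. Its class is $kx\neq0$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:uct}
Let $A$ be a simple separable nuclear C$^*$-algebra.

(i) If $A$ is stably projectionless and satisfies the UCT, then $A\preceq\W$.

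(ii) If $T(A)\neq\{0\}$, then $\W\otimes A\preceq\W$.
\end{thm}
\begin{proof}
(i) Take $\tau$ from Lemma \ref{lem:trace}. It is bounded and faithful on a non-zero hereditary subalgebra $A_0$ generated by an element of the form $(a-\varepsilon)_+$. It is amenable there because $A_0$ is nuclear. By Brown's theorem, $A_0\otimes\K\cong A\otimes\K$. So $A_0\preceq\W$ by Proposition \ref{pro:uct}, and $A\preceq A_0\otimes\K\preceq\W$.

(ii) The algebra $\W\otimes A$ is simple and nuclear. It is $KK$-contractible, so it satisfies the UCT. It is stably projectionless because it has a faithful densely defined trace and its $K_0$-group is zero. Apply (i).
\end{proof}

\section{Infiniteness of $F(A)$}\label{sec:inf}

Here we prove Theorem B. The first lemma is a form of Kirchberg's excision argument, which also underlies Matui and Sato's work on property (SI) \cite{MS}.

\begin{lem}\label{lem:exc}
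Let $A$ be simple, separable, non-unital and non-elementary, and let $\kappa:A\to\W$ be a c.c.p.\ map. For any finite subset $F\subset A$ and $\varepsilon>0$, there is a non-zero hereditary subalgebra $C$ of $A$ with the following property. For every homomorphism $\iota:\W\to C$, there is a contraction $v\in A$ such that
$$
\|v^*av-\iota(\kappa(a))\|<\varepsilon\qquad(a\in F).
$$
\end{lem}
\begin{proof}
Since $\W$ is nuclear, $\kappa$ is a point-norm limit of compositions of c.c.p.\ maps $A\to M_l\to\W$. Taking a square root of the Choi matrix of the second map, we find $m\in\mathbb{N}$, a c.c.p.\ map $\alpha:A\to M_m$ and a contraction $y\in M_{m,1}(\W)$ such that
$$
\Big\|\kappa(a)-\sum_{i,j}\alpha(a)_{ij}y_i^*y_j\Big\|<\frac{\varepsilon}{2}\qquad(a\in F).
$$

Put $\delta:=\varepsilon/(4m^2)$. Let $\pi$ be an irreducible representation of $A$ on a Hilbert space $H$, and let $\xi\in H$ be a unit vector with vector state $\rho$. Since $\pi(A^\sim)$ contains no non-zero compact operator, Glimm's lemma gives an isometry $V:\C^m\to H$ such that $V^*\pi(a)V$ is as close to $\alpha(a)$ on $F$ as we wish. By Kaplansky's density theorem, there is a contraction $c\in M_{1,m}(A)$ such that $\pi(c_i)\xi$ is close to the $i$-th column of $V$. So we can arrange that
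$$
|\rho(c_i^*ac_j)-\alpha(a)_{ij}|<\delta\qquad(a\in F,\ 1\leq i,j\leq m).
$$

The pure state $\rho$ can be excised \cite[Proposition 2.2]{AAP}. Thus there is a positive contraction $g\in A$ such that $C:=\{x\in A\;|\;gx=xg=x\}$ is non-zero and
$$
\|gc_i^*ac_jg-\rho(c_i^*ac_j)g^2\|<\delta\qquad(a\in F,\ 1\leq i,j\leq m).
$$
Given $\iota$, put $v:=\sum_ic_i\iota(y_i)$. This is a contraction. Since $g\iota(y_i)=\iota(y_i)$, the element $v^*av$ is within $2m^2\delta=\varepsilon/2$ of $\sum_{i,j}\alpha(a)_{ij}\iota(y_i^*y_j)$ for $a\in F$.
\end{proof}

\begin{pro}\label{pro:inf}
Let $A$ be a simple separable exact $\Z$-stable C$^*$-algebra. If $A\preceq\W$, then $F(A)$ is infinite.
\end{pro}
\begin{proof}
The algebra $A$ is stably projectionless. Hence it is non-unital and non-elementary, and $T(A)\neq\{0\}$. By Theorem \ref{thm:emb}, there are c.c.p.\ maps $\kappa_n:\T\otimes A\to\W$ which induce an embedding into $\W^\omega$.

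Let $F_n$ be increasing finite subsets of $A$ with dense union. Apply Lemma \ref{lem:exc} to $\kappa_n(1\otimes\cdot)$, $F_n$ and $1/n$ to obtain hereditary subalgebras $C_n$. These are $\Z$-stable \cite{TW} and have non-zero traces. By Proposition \ref{pro:Robert}, there are embeddings $\iota_n:\W\to C_n$. Let $v_n$ be the corresponding contractions.

Then $\Phi:=(\iota_n\circ\kappa_n)_n$ is an embedding of $\T\otimes A$ into $A^\omega$, and $v:=(v_n)_n$ satisfies $v^*av=\Phi(1\otimes a)$ for all $a\in A$. Apply Lemma \ref{lem:summand} with $\psi$ the inclusion $A\subset A^\omega$. We obtain a homomorphism $\Psi:\T\otimes A\to A^\omega$ with $\Psi(1\otimes a)=a$ and
$$
v^*\Psi(e\otimes a)v=\Phi(e\otimes a)\neq0\qquad(a\neq0).
$$
The conclusion follows from Lemma \ref{lem:iso}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Since $A$ is nuclear, (ii) means that $A\preceq\W$. So (ii) and (iii) are equivalent by Theorem \ref{thm:emb}, and (ii) implies (i) by Proposition \ref{pro:inf}.

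Assume (i). By Lemma \ref{lem:iso} and nuclearity, $\T\otimes A\preceq A$. Proposition \ref{pro:key} with $D=A$ and Theorem \ref{thm:uct}(ii) give
$$
A\preceq\W\otimes A\preceq\W.
$$
Thus (ii) holds. Finally, (ii) implies that $A$ is stably projectionless, and the converse under the UCT is Theorem \ref{thm:uct}(i).
\end{proof}

We can now say exactly which classifiable C$^*$-algebras have a finite central sequence algebra.

\begin{cor}
Let $A$ be a simple separable nuclear $\Z$-stable C$^*$-algebra satisfying the UCT. Then $F(A)$ is finite if and only if $A\otimes\K$ contains a non-zero finite projection.
\end{cor}
\begin{proof}
If $p$ is such a projection, then $F(A)\cong F(p(A\otimes\K)p)$ is a unital subalgebra of the ultrapower of a finite unital C$^*$-algebra, so it is finite. If there is no such projection, then $A$ is purely infinite or stably projectionless \cite{Ror}, \cite{FLL}. In the first case $F(A)$ is infinite by \cite{Kir2}. In the second case it is infinite by Theorem B.
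\end{proof}

The proof of (i)$\Rightarrow$(ii) in Theorem B did not use $\Z$-stability. For the converse we do not know the answer to the following.

\begin{que}
Let $A$ be a simple separable nuclear C$^*$-algebra which embeds into $\W^\omega$. Must $F(A)$ be infinite?
\end{que}

\section{A counterexample}\label{sec:ex}

This section is devoted to Theorem C. The example combines Kishimoto and Kumjian's crossed products with a free product, in the spirit of R\u{a}dulescu's trace scaling flow on $L(\mathbb{F}_\infty)\otimes B(H)$ \cite{Rad}.

Let $\sigma$ be the flow on $\Ot$ given by $\sigma_t(S_j)=e^{i\lambda_jt}S_j$, where $\lambda_1,\lambda_2>0$ are rationally independent. It has a unique KMS state $\phi$, at an inverse temperature $\beta\neq0$, and $\phi$ is faithful. By \cite{KK1} and \cite{KK2}, $\Ot\rtimes_\sigma\R$ is simple and has a unique trace up to scalar multiple.

Let $(P,\phi)$ be the reduced free product of $(\Ot,\phi)$ and countably many copies of $C([0,1])$ with the Lebesgue state. Then $P$ is exact and $\phi$ is faithful on $P$ \cite{Dy1}, \cite{Dy2}. Extend $\sigma$ to $P$ by letting it act trivially on the copies of $C([0,1])$. Then $\phi$ is a KMS state on $P$ at the same inverse temperature \cite{Bar}. Put
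$$
A:=(P\rtimes_\sigma\R)\otimes\Z,\qquad B:=C^*(\R)\otimes\Z\cong C_0(\R,\Z).
$$
The subalgebra $B$ contains an approximate unit for $A$, and the products $xb$ with $x\in P$ and $b\in B$ span a dense subspace of $A$.

The formula $E(xb)=\phi(x)b$ defines a conditional expectation $E:A\to B$. It is faithful, because in the regular representation it is the slice map given by $\phi$. The KMS condition implies that
$$
\tau(z):=\int_\R\tau_\Z(E(z)(r))e^{-\beta r}\,dr\qquad(z\in A_+)
$$
is a faithful trace in $T(A)$, for the appropriate identification of $C^*(\R)$ with $C_0(\R)$; see \cite{KK1}. It satisfies $\tau\circ E=\tau$ and is scaled by the dual flow.

Let $u_k$ be the function $e^{2\pi it}$ in the $k$-th copy of $C([0,1])$. This is a unitary multiplier of $A$ which commutes with $B$, and $\phi(u_k)=0$. Define
$$
\mathcal{M}_m(z):=\frac1m\sum_{k=1}^mu_kzu_k^*.
$$
The following lemma is the usual argument of Murray and von Neumann and of Powers \cite{Pow}.

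\begin{lem}\label{lem:gap}
(i) For every $z\in A$, we have $\|\mathcal{M}_m(z)-E(z)\|\to0$ as $m\to\infty$.

(ii) For every $r\in\mathbb{N}$ and $z\in M_r(A)$, we have
$$
E(z^*z)-E(z)^*E(z)\leq4E\big((z-\mathcal{M}_{16}(z))^*(z-\mathcal{M}_{16}(z))\big),
$$
where the maps are applied entrywise.
\end{lem}
\begin{proof}
Let $(H,\Omega)$ be the GNS space of $(P,\phi)$. Let $Q_k$ be the projection onto the closed span of the reduced words whose first letter comes from the $k$-th copy of $C([0,1])$. These projections are mutually orthogonal. If $m$ contractions $x_k$ satisfy $(1-Q_k)x_k(1-Q_k)=0$, then writing $x_k=Q_kx_k+(1-Q_k)x_kQ_k$ shows that
\begin{equation}\label{eq:powers}
\Big\|\sum_kx_k\Big\|\leq2\sqrt m.
\end{equation}

(i) Let $x$ be a non-empty reduced word in $P$. For all large $k$, no letter of $x$ comes from the $k$-th copy, and then $(1-Q_k)u_kxu_k^*(1-Q_k)=0$. So $\mathcal{M}_m(x)\to0$ by \eqref{eq:powers}. By density, $\mathcal{M}_m(x)\to\phi(x)1$ for every $x\in P$. Since $u_k$ commutes with $B$, this proves (i).

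(ii) The unitary $u_k$ is fixed by $\sigma$, so $\phi\circ\mathrm{Ad}(u_k)=\phi$. Hence $U_kx\Omega:=u_kxu_k^*\Omega$ defines a unitary on $H$ which fixes $\Omega$. If a non-empty reduced word does not begin with a letter from the $k$-th copy, then its image under $U_k$ lies in the range of $Q_k$. By \eqref{eq:powers}, the operator $U:=\frac1{16}\sum_{k=1}^{16}U_k$ has norm at most $1/2$ on $H\ominus\C\Omega$. Writing $p_\Omega$ for the projection onto $\C\Omega$, we get
$$
1-p_\Omega\leq4(1-U)^*(1-U).
$$
The map $xb\mapsto x\Omega\otimes b$ identifies the completion of $M_r(A)$ for the inner product $E(z^*z')$ with the Hilbert module $H\otimes M_r(B)$. It turns $E$ into $p_\Omega\otimes1$ and $\mathcal{M}_{16}$ into $U\otimes1$. This gives (ii).
\end{proof}

\begin{lem}\label{lem:basic}
The C$^*$-algebra $A$ is simple, separable, exact, $\Z$-stable and stably projectionless. Moreover $T(A)=\R_+\tau$ and $K_*(A)=0$.
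\end{lem}
\begin{proof}
Separability, exactness and $\Z$-stability are clear. Put $A_1:=(\Ot\rtimes_\sigma\R)\otimes\Z$. This algebra is simple, it has a unique trace up to scalar multiple, and $B\subset A_1\subset A$.

By Lemma \ref{lem:gap}(i) and faithfulness of $E$, every non-zero ideal of $A$ meets $B$. It therefore contains $A_1$, and hence an approximate unit for $A$. So $A$ is simple.

Let $\tau'\in T(A)$ and $f\in C_c(\R)\subset B$. The functional $z\mapsto\tau'(fzf^*)$ is bounded and invariant under every $\mathrm{Ad}(u_k)$. By Lemma \ref{lem:gap}(i), $\tau'(fzf^*)=\tau'(fE(z)f^*)$. Thus $\tau'$ is determined by its restriction to $A_1$, and it is a multiple of $\tau$.

A projection over $A$ has finite trace and is homotopic to its translates under the dual flow. Since this flow scales $\tau$, the trace of the projection is zero. So $A$ is stably projectionless.

By Germain's theorem \cite{Ge}, the reduced free product of $\Ot$ and finitely many copies of $C([0,1])$ has the same $K$-theory as the full unital free product. The latter is homotopy equivalent to $\Ot$. Hence $K_*(P)=0$ by continuity, and $K_*(A)=0$ by Connes' Thom isomorphism.
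\end{proof}

The main point is the second assertion of the next proposition. A projection in $F(A)$ may have infinitesimal trace, so that the tracial ultrapower does not see it. We show that it is still asymptotically central in the $2$-norm after we divide by its own size.

\begin{pro}\label{pro:rigid}
The expectation $E$ induces a unital homomorphism $\overline E:F(A)\to F(B)$. If $q\in M_r(F(A))$ is a non-zero projection, then $\overline E(q)\neq0$.
\end{pro}
\begin{proof}
Since $E$ is a $B$-bimodule map, it induces a unital completely positive map $\overline E$. Let $(x_n)_n\in A^\omega\cap A'$ and $b\in B$. As $b$ and $u_kb=bu_k$ belong to $A$, we have $\|[u_k,x_nb]\|\to0$ along $\omega$ for every $k$. Lemma \ref{lem:gap}(ii), applied to $x_nb$, shows that
$$
\lim_{n\to\omega}\big\|b^*\big(E(x_n^*x_n)-E(x_n)^*E(x_n)\big)b\big\|=0.
$$
So $\overline E(x^*x)=\overline E(x)^*\overline E(x)$ for all $x\in F(A)$, and $\overline E$ is a homomorphism.

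Now let $q\in M_r(F(A))$ be a non-zero projection, represented by positive contractions $q_n\in M_r(A)$. The map $\psi(a):=(q_n(1_r\otimes a))_n$ is a non-zero homomorphism from $A$ to $M_r(A)^\omega$, so it is isometric. Fix $b\in B_+$ of norm one, and put
$$
y_n:=b^{\frac12}q_nb^{\frac12},\qquad z_n:=(y_n-1/4)_+.
$$
Then $\psi(b)=(y_n)_n$. Hence $0<\tau(z_n^2)<\infty$ for all $n$ in some member of $\omega$. As above, $y_n$ asymptotically commutes with each $u_k$, so
$$
\delta_n:=\max_{1\leq k\leq16}\|[u_k,z_n]\|\to0\quad\text{along }\omega.
$$

Since $A$ is simple, there are $c_1,\dots,c_L\in A$ such that
$$
\Big\|b-\sum_{i=1}^Lc_i^*(b-3/4)_+c_i\Big\|<\frac14.
$$
Apply $\psi$ to this inequality. It follows that, for all $n$ in some member of $\omega$, the element $z_n$ is Cuntz subequivalent to the direct sum of $L$ copies of $(y_n-3/4)_+$. Since $z_n\geq1/2$ on the support of $(y_n-3/4)_+$, we obtain
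\begin{equation}\label{eq:doubling}
d_\tau(z_n)\leq L\,d_\tau((y_n-3/4)_+)\leq4L\,\tau(z_n^2).
\end{equation}

The self-adjoint element $z_n-u_kz_nu_k^*$ has norm at most $\delta_n$ for $k\leq16$, and its support has trace at most $2d_\tau(z_n)$. By the triangle inequality for the $2$-norm,
$$
\tau\big((z_n-\mathcal{M}_{16}(z_n))^2\big)\leq2\delta_n^2d_\tau(z_n).
$$
Also $0\leq z_n\leq y_n\leq1$, which gives
$$
\tau(E(z_n)^2)\leq\|E(y_n)\|\,\tau(z_n)\leq\|E(y_n)\|\,d_\tau(z_n).
$$
Applying $\tau$ to Lemma \ref{lem:gap}(ii) and using \eqref{eq:doubling}, we get
$$
\tau(z_n^2)\leq\big(\|E(y_n)\|+8\delta_n^2\big)d_\tau(z_n)\leq4L\big(\|E(y_n)\|+8\delta_n^2\big)\tau(z_n^2).
$$
Dividing by $\tau(z_n^2)$ shows that
$$
\lim_{n\to\omega}\|b^{\frac12}E(q_n)b^{\frac12}\|\geq\frac1{4L}.
$$
Therefore $\overline E(q)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem:basic}, only the assertions about $F(A)$ remain. Restriction to intervals gives unital homomorphisms
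$$
F(B)\to C([-m,m],\Z)^\omega\qquad(m\in\mathbb{N}).
$$
They are compatible with one another, and their kernels have zero intersection. Each target is stably finite and has no projections other than $0$ and $1$. So the same is true of $F(B)$.

If $v\in M_r(F(A))$ is an isometry, then $\overline E(1-vv^*)=0$, and $v$ is unitary by Proposition \ref{pro:rigid}. If $q\in F(A)$ is a projection, then $\overline E(q)=0$ or $\overline E(1-q)=0$. By the same proposition, $q=0$ or $q=1$.
\end{proof}

Every trace scaling automorphism of $\W\otimes\K$ has the Rohlin property by \cite[Theorem 6.4]{Na1}. The algebra $A\otimes\K$ has the same $K$-groups and trace cone as $\W\otimes\K$, and it has automorphisms with every scaling factor. None of its automorphisms has the Rohlin property, because $F(A\otimes\K)\cong F(A)$ has no non-trivial projections.

\end{document}
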